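\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title{Descent and the Apollonian packing in eight dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baragar proved that the orbit of the Weyl group $W_{246}$ formed by the nodal
curves of a generic nodal Enriques surface is an Apollonian sphere packing in
$\R^8$. We give a short proof from first principles. Ten mutually tangent spheres
serve as coordinates, and maximality comes down to a one-line inequality for ten
positive numbers. No structure theorem for packings or reflection groups is used,
and no weights or cusps are examined. The same argument handles Baragar's packing
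in $\R^9$.
\end{abstract}

\maketitle

\section*{Introduction}

The Apollonian circle packing has a counterpart in eight dimensions that comes
from algebraic geometry. It is encoded by the Coxeter graph
\begin{equation}\label{graph}
\begin{tikzpicture}[baseline=0pt,scale=.9]
\draw[line width=2.5pt] (0,0)--(1,0);
\draw (1,0)--(9,0) (6,0)--(6,.8);
\fill (0,0) circle (.09) node[below=3pt]{$\nu$};
\foreach \i in {1,...,9} \fill (\i,0) circle (.09) node[below=3pt]{$\alpha_{\i}$};
\fill (6,.8) circle (.09) node[right=2pt]{$\alpha_0$};
\end{tikzpicture}
\end{equation}
in which $\alpha_1,\dots,\alpha_9$ form a chain, $\alpha_0$ is joined to
$\alpha_6$, and $\nu$ is joined to $\alpha_1$ by a bold edge. The nodes are
spheres in $\R^8$, and the inversions in the $\alpha_i$ generate a group $\Gamma$.
The main result of \cite{Bar22} is that the orbit $\Gamma(\nu)$ is an Apollonian
packing: the balls do not overlap, there is no room for another ball, the
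configuration is crystallographic, and each sphere is one of ten mutually tangent
spheres. This paper gives an elementary proof of all four assertions.

The existing proofs rest on general theory. Baragar takes the packing property from
Maxwell's work on graphs of level two \cite[Theorem 3.2]{Max82}. For maximality, he
inverts a $10\times10$ Gram matrix and checks the hypothesis of
\cite[Theorem 3.3]{Max82} weight by weight; one weight is a cusp that lies on no
sphere, and has to be reached as a limit. That check can be traded for a further
general theorem of Maxwell \cite{Max89} (see also \cite{Che16}). Alternatively,
one can use the fact that the polyhedron with graph \eqref{graph} has finite volume,
as Allcock does in \cite{All18}, and then apply the structure theorem for
crystallographic packings \cite{KN19,KK23}.

Here we argue directly. If a ball missed the packing, then its products with ten
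mutually tangent spheres could be taken to be positive integers. We use $\Gamma$
to make these integers as small as possible, and find that they then satisfy an
inequality that no ball can satisfy. Disjointness and the fundamental domain both
follow from one short lemma about the same descent.

Several ideas are borrowed. The ten tangent spheres are Baragar's, and the
quadratic form that they produce is the Soddy--Gosset form (see \cite{LMW02}).
Lemma \ref{descent} is a classical property of Coxeter groups, and the proof we
give is Eriksson's polygon argument \cite{Eri96} for the numbers game of Mozes
\cite{Moz90}. Showing that the vectors of a dual cone have non-negative norm is
also part of Maxwell's method \cite[Proposition 1.2]{Max82}. Our descent and
inequality are modeled on the reduction to root quadruples in \cite{GLMWY03} and on
Noether's inequality for plane Cremona maps (see \cite{Ale16}). What we add is the
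observation that, in the coordinates given by the ten spheres, such an inequality
proves maximality outright.

Section \ref{sback} gives the definitions and the lemma. Section \ref{s8} contains
the theorem and its proof. Section \ref{s9} lists the changes needed in nine
dimensions.

\section{Background}\label{sback}

\subsection{Balls in Lorentz space}\label{sballs}
Let $N=n+2$, and let $\R^{1,N-1}$ carry a product of signature $(1,N-1)$. A vector
$D$ with $D\cdot D>0$ selects a model
\[
\cH=\{x: x\cdot x=1,\ x\cdot D>0\}
\]
of hyperbolic space, in which $x\cdot y$ is the hyperbolic cosine of the distance
from $x$ to $y$. The boundary $\partial\cH$ is the set of rays spanned by null
vectors $\xi$ with $\xi\cdot D>0$. Stereographic projection identifies it with
$\R^n\cup\{\infty\}$. A vector $u$ with $u\cdot u<0$ represents the open ball
\[
B_u=\{\xi\in\partial\cH:\xi\cdot u<0\},
\]
and also the sphere that bounds it. We write $\|u\|=\sqrt{-u\cdot u}$.

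Take orthonormal coordinates in which $D$ is a positive multiple of
$(1,\mathbf 0)$, so that $\partial\cH$ is the unit sphere in $\R^{n+1}$. Then $u$
is a positive multiple of $(\cos r,\mathbf c)$, where $\mathbf c$ is the center of
the cap $B_u$ and $r\in(0,\pi)$ is its angular radius. For two caps whose centers
are at angular distance $d$,
\[
\frac{u\cdot u'}{\|u\|\,\|u'\|}=1+\frac{\cos(r+r')-\cos d}{\sin r\,\sin r'}.
\]
The caps are disjoint exactly when $d\geq r+r'$, and $r<\pi/2$ exactly when
$u\cdot D>0$. This gives the usual dictionary:
\begin{itemize}
\item[(a)] If $B_u$ and $B_{u'}$ are disjoint, then $u\cdot u'\geq\|u\|\,\|u'\|$.
\item[(b)] If $u\cdot D>0$ and $u'\cdot D>0$, then the converse holds, and equality
means that the spheres are tangent.
\end{itemize}

\subsection{Coxeter graphs and descent}
The nodes of our graphs are vectors $u$ with norm $u\cdot u=-2$. Two distinct nodes
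have product $0$ if they are not joined, $1$ if they are joined by a plain edge,
and $2$ if they are joined by a bold edge.

Let the $\alpha_i$ be nodes with no bold edges among them, and let $\Gamma$ be the
group generated by the reflections
\[
R_i(x)=x+(x\cdot\alpha_i)\alpha_i .
\]
When $x\cdot\alpha_i<0$, we write $x\to R_i(x)$ and call this a \emph{step}. Thus a
step subtracts a positive multiple of some $\alpha_i$. A vector is \emph{reduced}
if no step starts from it, that is, if $x\cdot\alpha_i\geq0$ for all $i$.

\begin{lemma}\label{descent}
If $z$ is reduced, then every vector in $\Gamma(z)$ can be brought to $z$ by
finitely many steps. In particular, an orbit contains at most one reduced vector.
\end{lemma}

\begin{proof}
Let $A_\ell$ be the set of vectors that can be brought to $z$ in exactly $\ell$
steps. We show by induction on $\ell$ that
\begin{equation}\label{claim}
x\in A_\ell\ \text{ and }\ x\to y\qquad\text{imply}\qquad y\in A_{\ell-1}.
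\end{equation}
This is vacuous for $\ell\leq0$. For $\ell\geq 1$, there is a step
$x\to R_i(x)\in A_{\ell-1}$, and we may assume that $y=R_j(x)$ with $j\neq i$. Both
$p=x\cdot\alpha_i$ and $q=x\cdot\alpha_j$ are negative, so we have the steps
\begin{align*}
R_i(x)&\to x+p\alpha_i+q\alpha_j
  &&\text{if }\alpha_i\cdot\alpha_j=0,\\
R_i(x)&\to x+p\alpha_i+(p+q)\alpha_j\to x+(p+q)(\alpha_i+\alpha_j)
  &&\text{if }\alpha_i\cdot\alpha_j=1.
\end{align*}
Let $w$ be the last vector of this chain and $t\in\{1,2\}$ its number of steps. The
induction hypothesis, used $t$ times, gives $w\in A_{\ell-1-t}$. Since $w$ is
symmetric in $(i,p)$ and $(j,q)$, the vector $y$ also reaches $w$ in $t$ steps.
Hence $y\in A_{\ell-1}$.

Now let $x$ belong to $A=\bigcup A_\ell$. Then so does each $R_i(x)$: by
\eqref{claim} if $x\cdot\alpha_i<0$, trivially if $x\cdot\alpha_i=0$, and because
$R_i(x)\to x$ if $x\cdot\alpha_i>0$. Therefore $A$ contains $\Gamma(z)$.
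\end{proof}

\subsection{Apollonian packings}
We use the definitions of \cite{Bar22}. A set $\cP\subset\R^{1,N-1}$ of vectors of
norm $-2$ is a \emph{packing} if $u\cdot u'\geq2$ for all distinct $u,u'\in\cP$. It
is \emph{maximal} if every open ball meets $B_u$ for some $u\in\cP$. It is
\emph{crystallographic} if it consists of finitely many orbits of vectors of a
lattice $\Lambda$, under a group of isometries that preserves $\Lambda$ and $\cH$
and has a convex fundamental domain in $\cH$ with finitely many faces. A packing is
\emph{Apollonian} if it is maximal and crystallographic, and each of its spheres
belongs to a cluster of $N$ mutually tangent spheres of the packing.

\subsection{Enriques surfaces}
Let $X$ be a generic nodal Enriques surface. Its Picard group modulo torsion is a
lattice of signature $(1,9)$. This lattice contains vectors with graph
\eqref{graph}, and the classes of the nodal curves on $X$ form the orbit
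$\Gamma(\nu)$ \cite[Theorem 1.2]{All18}. (In \cite{Bar22}, our $\alpha_0$ is called
$\beta_0$, and our $\alpha_j$ is called $\beta_{10-j}$ for $j\geq1$.) This explains
where the orbit comes from, but it plays no part in the proof.

\section{The packing in eight dimensions}\label{s8}

Let $\nu,\alpha_0,\dots,\alpha_9\in\R^{1,9}$ have the graph \eqref{graph}, and let
$\Gamma=\langle R_0,\dots,R_9\rangle$. Let $\Lambda$ be any lattice with integer
products that contains these vectors, such as the lattice of $X$.

\begin{theorem}[Baragar]\label{main}
The orbit $\cP=\Gamma(\nu)$ is an Apollonian packing in $\R^8$.
\end{theorem}

\begin{proof}
\emph{The cluster.} For $0\leq i\leq9$, let
$s_i=\nu+2(\alpha_1+\dots+\alpha_i)$. From the graph, for $1\leq j\leq9$,
\[
\alpha_j\cdot s_i=\begin{cases}2&\text{if }i=j-1,\\-2&\text{if }i=j,\\
0&\text{otherwise,}\end{cases}
\qquad\qquad
\alpha_0\cdot s_i=\begin{cases}0&\text{if }i\leq5,\\2&\text{if }i\geq6.\end{cases}
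\]
So $R_j$ exchanges $s_{j-1}$ and $s_j$ and fixes the other $s_i$, and $\Gamma$
realizes every permutation of the $s_i$. Hence they all lie in $\cP$, and
$s_i\cdot s_j=s_0\cdot s_1=2$ for $i\neq j$.

We use the $s_i$ as coordinates. For $x=\sum a_is_i$, set
\[
k_i=x\cdot s_i=2(a_0+\dots+a_9)-4a_i,\qquad h=k_0+\dots+k_9 .
\]
Then $h=16(a_0+\dots+a_9)$, so $4a_i=h/8-k_i$. In particular the $s_i$ are
independent, so they form a basis. From $x\cdot x=\sum a_ik_i$,
$x\cdot\alpha_0=2(a_6+\dots+a_9)$ and $2\alpha_j=s_j-s_{j-1}$, we get
\begin{gather}
4\,x\cdot x=\frac{h^2}{8}-\sum_{i=0}^9k_i^2,\label{form}\\
2\,x\cdot\alpha_0=\frac h2-(k_6+\dots+k_9),\qquad
2\,x\cdot\alpha_j=k_j-k_{j-1}\quad(1\leq j\leq 9).\label{walls}
\end{gather}

Let $D=10s_0+9s_1+\dots+s_9$. Then $D\cdot s_i=70+4i>0$, so $D\cdot D>0$. We use
$D$ to select the sheet $\cH$. (On $X$, the class $D$ is effective, so this is the
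sheet of the ample classes.) Each $R_i$ preserves $\Lambda$, and it preserves $\cH$
because it fixes a point of $\cH$. By (b) of Section \ref{sballs}, the ten spheres
$s_i$ are mutually tangent. So every sphere $\gamma(\nu)$ of $\cP$ belongs to a
cluster of ten, namely $\gamma(s_0),\dots,\gamma(s_9)$.

Note also that $D\cdot\alpha_0=20$ and $D\cdot\alpha_j=2$ for $j\geq1$, so every
step strictly decreases $x\cdot D$. Thus \emph{a vector that minimizes $x\cdot D$
on its orbit is reduced.}

\smallskip
\emph{The orbit is a packing.} The vector $\nu$ is reduced. By Lemma \ref{descent},
any other $u\in\cP$ is brought to $\nu$ by steps. The last step is $s_1\to\nu$,
since every generator except $R_1$ fixes $\nu$. No step increases $x\cdot\nu$,
because $\alpha_i\cdot\nu\geq0$ for all $i$. Hence
\[
u\cdot\nu\geq s_1\cdot\nu=2\qquad\text{and}\qquad u\cdot D>\nu\cdot D>0 .
\]
As $\Gamma$ is transitive on $\cP$, we have $u\cdot u'\geq2$ for all distinct
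$u,u'\in\cP$. By (b), the balls are pairwise disjoint.

\smallskip
\emph{The packing is maximal.} Suppose that a ball $B_v$ meets no ball of $\cP$. If
we shrink $B_v$ about its center, then this remains true after any small
perturbation of $v$. So we may take $v$ in $\Lambda\otimes\mathbb Q$ and, after
scaling, in $\Lambda$. By (a), $v\cdot u$ is a positive integer for every
$u\in\cP$. Since $\cP$ is invariant, the same holds for every $x\in\Gamma(v)$. In
particular, the $k_i$ and $x\cdot D$ are positive integers for all such $x$.

Choose $x\in\Gamma(v)$ with $x\cdot D$ least. Then $x$ is reduced, so by
\eqref{walls},
\[
0<k_0\leq k_1\leq\dots\leq k_9,\qquad k_6+k_7+k_8+k_9\leq h/2 .
\]
Let $m=k_6$. Then $6m\geq k_0+\dots+k_5\geq h/2$, and so
$k_9\leq h/2-3m\leq h/4$. Since $k_i-m$ is non-positive for $i\leq5$ and
non-negative for $i\geq6$,
\begin{equation}\label{key}
\sum_{i=0}^9k_i^2-mh=\sum_{i=0}^9k_i(k_i-m)
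\leq\frac h4\sum_{i=6}^9(k_i-m)
\leq\frac h4\Bigl(\frac h2-4m\Bigr)=\frac{h^2}8-mh .
\end{equation}
By \eqref{form}, this says that $x\cdot x\geq0$. But $x\cdot x=v\cdot v<0$, a
contradiction.

\smallskip
\emph{The packing is crystallographic.} Let $\cF$ be the set of reduced points of
$\cH$. It is the intersection of ten closed half spaces, and the point represented
by $D$ is in its interior. Let $x\in\cH$. Since $\Gamma(D)\subset\Lambda$ and closed
hyperbolic balls are compact, the quantity
$\gamma(x)\cdot D=x\cdot\gamma^{-1}(D)$ attains a minimum over $\gamma\in\Gamma$.
So the orbit of $x$ meets $\cF$, and by Lemma \ref{descent} it does so in exactly
one point. If $\gamma$ sends an interior point of $\cF$ to an interior point, then
it must fix all nearby points, so it is the identity. Thus $\cF$ is a convex
fundamental domain for $\Gamma$ with finitely many faces. (It is the Dirichlet
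domain centered at $D$.)
\end{proof}

\begin{remark}
Equality holds throughout \eqref{key} when $(k_0,\dots,k_9)$ is $(0,0,1,\dots,1)$ or
$(1,\dots,1,3)$. The first is the point of tangency of $s_0$ and $s_1$. The second
is the cusp $w_1$ that calls for a limit in \cite{Bar22}. Neither needs attention
above, because a ball has strictly negative norm.
\end{remark}

\begin{remark}
No surface is needed to construct the nodes of \eqref{graph}. The $10\times 10$
matrix with $-2$ on the diagonal and $2$ elsewhere has signature $(1,9)$. Given a
basis $s_0,\dots,s_9$ with this Gram matrix, put $\nu=s_0$,
$\alpha_j=(s_j-s_{j-1})/2$ and $\alpha_0=(s_0+\dots+s_5-s_6-\dots-s_9)/4$, and let
$\Lambda$ be their integer span.
\end{remark}

\begin{remark}
It is noted in \cite{Bar22}, with a reference to \cite{Sul84}, that the complement
of a maximal crystallographic packing has measure zero. This general fact is not
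part of Theorem \ref{main}, and we have not used it.
\end{remark}

\section{The packing in $\R^9$}\label{s9}

The last section of \cite{Bar22} concerns the graph in which
$\alpha_1,\dots,\alpha_{10}$ form a chain, $\alpha_0$ is joined to $\alpha_8$, and
$\nu$ is joined to $\alpha_1$ by a bold edge. Its nodes span a lattice $\Lambda$ in
$\R^{1,10}$. Let $\Gamma=\langle R_0,\dots,R_{10}\rangle$.

\begin{theorem}[Maxwell, Baragar]
For this graph, $\Gamma(\nu)$ is an Apollonian packing in $\R^9$.
\end{theorem}

\begin{proof}
Define $s_0,\dots,s_{10}$, the coordinates $k_i$ and their sum $h$ as before. Now
$4a_i=h/9-k_i$ and $x\cdot\alpha_0=2(a_8+a_9+a_{10})$, so
\[
4\,x\cdot x=\frac{h^2}9-\sum_{i=0}^{10}k_i^2,\qquad
2\,x\cdot\alpha_0=\frac h3-(k_8+k_9+k_{10}).
\]
The vector $D=11s_0+10s_1+\dots+s_{10}$ has $D\cdot s_i=88+4i$,
$D\cdot\alpha_0=12$, and $D\cdot\alpha_j=2$ for $j\geq1$. If $x$ is reduced and its
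$k_i$ are positive, then they are non-decreasing and at most $h/3$. With $m=k_8$,
inequality \eqref{key} is replaced by
\[
\sum_{i=0}^{10}k_i^2-mh\leq\frac h3\sum_{i=8}^{10}(k_i-m)
\leq\frac h3\Bigl(\frac h3-3m\Bigr)=\frac{h^2}9-mh,
\]
and again $x\cdot x\geq0$. The rest of the proof of Theorem \ref{main} is
unchanged.
\end{proof}

\end{document}
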